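\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\raj}{raj}
\DeclareMathOperator{\rajcode}{rajcode}
\DeclareMathOperator{\invcode}{invcode}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\GL}{GL}

\title{On the degree of Grothendieck polynomials of classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

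\begin{document}

\begin{abstract}
Pechenik, Speyer, and Weigandt (2021) computed the degree of the Grothendieck polynomial of a permutation. Dreyer, M\'esz\'aros, and St.~Dizier (2022) then found the leading monomial of each homogeneous component. We extend both results to the double Grothendieck polynomials of types B, C, and D, for all signed permutations. The answers are read off from increasing subsequences and one explicit recursion. In types C and D we obtain the Castelnuovo--Mumford regularity of a family of varieties that includes the matrix Schubert varieties and the symmetric and skew-symmetric determinantal varieties.
\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS} represent Schubert classes in the K-theory of the flag variety of type A. Their degrees determine the regularity of matrix Schubert varieties \cite{RRRSW}. After the Grassmannian and vexillary cases \cite{RRRSW,RRW}, the degree was computed in general in \cite{PSW}. The refinement to every homogeneous component was conjectured by Hafner \cite{Haf} and proved in \cite{DMS}.

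\begin{theorem}[\cite{PSW,DMS}]\label{thm:A}
For $w\in S_n$, let $\xi_i$ be the length of a longest increasing subsequence of $w$ starting at position $i$, and set $\rajcode(w)_i=n+1-i-\xi_i$. Then $\deg\G_w(\bm x)=|\rajcode(w)|$.

Fix a term order with $x_1<\cdots<x_n$. Above the lowest degree, the leading monomial of each homogeneous component is that of the previous one times the largest variable for which the product divides $\bm x^{\rajcode(w)}$.
\end{theorem}

In type A the supports are now known to be $M^\natural$-convex, by Nguyen-Dang and Wang \cite{NW} for ordinary Grothendieck polynomials and by Cid-Ruiz \cite{CR} for double ones. Less is known in other types. Pechenik and St.~Denis \cite{PS} computed the degrees of the $P$-Grothendieck polynomials of \cite{IN}, which belong to maximal orthogonal Grassmannians. Chou \cite{Chou} treated a different family, the K-polynomials of skew-symmetric matrix Schubert varieties.

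We treat the full flag varieties of types B, C, and D. Their Schubert classes are represented by the double Grothendieck polynomials
\[\G_w=\G_w(z_1,\dots,z_m;\bm x;\bm y)\]
of Kirillov and Naruse \cite{KN}, indexed by signed permutations. Throughout, $w$ is a signed permutation of $n\ge2$ letters with $k$ negative entries. In type D both $k$ and $m$ are even. We assume $k\le m$, since otherwise $\G_w=0$.

Definition \ref{def:minimal} attaches to $w$ two vectors $\xi,\eta\in\Z^n$ and an integer $h$. The vector $\xi$ is defined as in Theorem \ref{thm:A}. Let $h_0$ be $2n+1$, $2n+2$, or $2n$ in type B, C, or D respectively.

\begin{theorem}\label{thm:degree}
In each of the types B, C, and D, the degree of $\G_w$ equals
\[\raj_m(w):=mh_0+n(n+1)-(m-k)h-\sum_{w(i)<0}(\xi_i+\eta_{|w(i)|})-\sum_{i=1}^n(\xi_i+\eta_i).\]
In types C and D, the Kazhdan--Lusztig variety $X_w$ of Section \ref{sec:model} has regularity $\frac12\raj_m(w)-\ell(w)$.
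\end{theorem}

For leading monomials we set $z_1=\cdots=z_m=z$, which causes no cancellation, and write
\[\bm t=(t_0,\dots,t_{2n})=(z,y_1,\dots,y_n,x_1,\dots,x_n).\]
The exponents $\invcode(w)$ and $\rajcode_m(w)$ below are given in Definition \ref{def:codes}.

\begin{theorem}\label{thm:leading}
Fix any term order with $z<y_1<\cdots<y_n<x_1<\cdots<x_n$. For $\ell(w)\le d\le\raj_m(w)$, the degree $d$ component of $\G_w(\bm t)$ is nonzero. Its leading monomial $\mu_d$ is given by
\[\mu_{\ell(w)}=\bm t^{\invcode(w)},\qquad \mu_d=t_p\,\mu_{d-1},\]
where $p$ is the largest index such that $t_p\mu_{d-1}$ divides $\bm t^{\rajcode_m(w)}$.
\end{theorem}

For $m=0$, the polynomial $\G_w$ is the usual double Grothendieck polynomial of $w\in S_n$. Setting $\bm y=0$ in Theorem \ref{thm:leading} then recovers Theorem \ref{thm:A}.

Our proofs use none of the type A results. We realize $\G_w$ as the K-polynomial of a variety with a dense orbit, and we find the lowest elements of its canonical module by following explicit curves to the boundary. Describing a canonical module by strict inequalities on a poset is an idea from toric rings \cite{Hibi}. Working with semi-invariants on a dense orbit is standard for spherical varieties. Related symmetric matrix models appear in \cite{EFRW}. To pass to intermediate degrees we adapt Brion's positivity argument \cite{Bri}, in the spirit of the rigidity theorem of \cite[Section 3]{CR}.

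\medskip
\noindent\textbf{Roadmap of the paper.}
Section \ref{sec:back} fixes notation. Section \ref{sec:code} defines the Rajchgot code of a signed permutation. Sections \ref{sec:model} and \ref{sec:curves} introduce the matrix model and the curves. In Section \ref{sec:construct} we construct an element of the canonical module. In Section \ref{sec:degree} we show that it is minimal and prove Theorem \ref{thm:degree}. Section \ref{sec:lead} proves Theorem \ref{thm:leading}, and Section \ref{sec:other} lists what is not covered.

\section{Background}\label{sec:back}

\subsection{Conventions}
We work over $\C$. Let $W_n$ be the Weyl group of rank $n$ of the given type, acting on $\pm[n]$ with $w(-i)=-w(i)$. We write $\bar\imath=-i$, and we regard $W_n\subset W_{n+1}$ by setting $w(n+1)=n+1$. The simple reflections are $s_i=(i,i+1)$ for $i\geq1$, together with $s_0=\bar1\,2\cdots n$ in types B and C, or $s_{\hat1}=\bar2\,\bar1\,3\cdots n$ in type D. In types B and C,
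\[\ell(w)=\#\{1\le i<j\le n: w(i)>w(j)\}+\sum_{w(i)<0}|w(i)|,\]
and in type D one subtracts $k$.

For $\gamma,\gamma'\in\Z^{2n+1}$, indexed like $\bm t$, we write $\gamma\le\gamma'$ for the coordinatewise order. The sums $\gamma_p+\cdots+\gamma_{2n}$ are the \emph{tails} of $\gamma$. We write $\gamma\preceq\gamma'$ if every tail of $\gamma$ is at most the corresponding tail of $\gamma'$.

\subsection{Grothendieck polynomials of classical types}
Let $\mathsf u_i$ satisfy the braid relations and $\mathsf u_i^2=-\mathsf u_i$. Put $R_i(x)=1+x\mathsf u_i$, $L_i=R_{n-1}\cdots R_i$, and $L_i'=R_i\cdots R_{n-1}$. Let $F$ be $L_1R_0L_1'$, $L_1R_0^2L'_1$, or $L_2R_{\hat1}R_1L'_2$ in type B, C, or D respectively.

\begin{definition}[\cite{KN}]
The polynomials $\G_w$ are defined by
\[\sum_{w\in W_n}\G_w\mathsf u_w=L'_{n-1}(y_{n-1})\cdots L'_1(y_1)\,F(z_1)\cdots F(z_m)\,L_1(x_1)\cdots L_{n-1}(x_{n-1}).\]
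\end{definition}

Every term of degree $d$ in $\G_w$ has sign $(-1)^{d-\ell(w)}$, so identifying variables causes no cancellation.

\subsection{Schubert varieties}
Let $G$ be $\mathrm{SO}_{2N+1}$, $\mathrm{Sp}_{2N}$, or $\mathrm{SO}_{2N}$, with opposite Borel subgroups $B,B^-$ and torus $T$. Put $X^u=\overline{B^-uB/B}$ and $X_v^\circ=BvB/B$. We use the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item The variety $X^u$ has codimension $\ell(u)$ and rational singularities, so it is normal and Cohen--Macaulay \cite[Chapter 3]{BK}. A $T$-stable neighborhood of $v$ is the product of $X_v^\circ$ with an affine space, compatibly with all $X^u$ \cite[Lemma A.4]{KL}. Thus $X^u\cap X_v^\circ$, if nonempty, is irreducible with the same properties.
\item The canonical sheaf of $X^u$ is $\OO_{X^u}(-\partial X^u)\otimes\mathcal L$. Here $\partial X^u$ is the reduced union of the Schubert divisors of $X^u$, and $\mathcal L$ is a $T$-equivariant line bundle on $G/B$ independent of $u$ \cite[Proposition 2.2]{GK}.
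\item Let $b_{\pm i}$ be one minus the standard characters of $T$ and their inverses, with the sign conventions of \cite{KN}. The restriction of $[\OO_{X^w}]\in K_T(G/B)$ to $v$ is obtained from $\G_w$ by setting $y_j=b_j$ and $x_i=b_{-v(i)}$, and taking the $b_{v(i)}$ with $i>0>v(i)$ as the $z$-variables \cite[Section 6]{KN}.
\end{enumerate}

\section{The Rajchgot code of a signed permutation}\label{sec:code}

\begin{definition}
Let $\xi,\eta\in\Z^n$. Set $\xi_{n+1}=\eta_{n+1}=0$, and put $\nu_i=\xi_i+\eta_{|w(i)|}$ when $w(i)<0$. We call $(\xi,\eta)$ a \emph{labeling} of $w$ if, for $i,j\in[n+1]$:
\begin{enumerate}[label=(L\arabic*)]
\item $\xi_i>\xi_j$ whenever $i<j$ and $w(i)<w(j)$;
\item $\eta_i>\eta_j$ whenever $i<j$ and $w^{-1}(i)<w^{-1}(j)$;
\item $\xi_i=\eta_{w(i)}$ whenever $w(i)>0$;
\item $\nu_i\ge\nu_j$ whenever $i<j$ and $0>w(i)>w(j)$.
\end{enumerate}
Its \emph{height} $h$ is the least integer, required to be even in type C, such that
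\begin{itemize}
\item $h\ge\nu_i$ whenever $w(i)<0$, and
\item $h>\xi_i+\xi_j$ whenever $w(i),w(j)>0$, where $i\ne j$ is required in type D.
\end{itemize}
Its \emph{weight} is $\wt(\xi,\eta)=\big((m-k)h+\sum_{w(i)<0}\nu_i,\ \eta,\ \xi\big)\in\Z^{2n+1}$.
\end{definition}

\begin{definition}\label{def:minimal}
Let $\xi^w_i$ be the length of a longest increasing subsequence of $w(1)\cdots w(n)$ starting at position $i$. Set $\eta^w_{n+1}=0$. For $j=n,\dots,1$ in turn, let $\eta^w_j$ be the least integer such that for all $l\in[j+1,n+1]$,
\begin{align*}
\eta^w_j&>\eta^w_l&&\text{if }w^{-1}(j)<w^{-1}(l),\\
\eta^w_j+\xi^w_{|w^{-1}(j)|}&\ge\eta^w_l+\xi^w_{|w^{-1}(l)|}&&\text{if }0>w^{-1}(j)>w^{-1}(l).
\end{align*}
The data $\xi,\eta,h$ in Theorem \ref{thm:degree} are $\xi^w$, $\eta^w$, and their height. We put $\wt(w)=\wt(\xi^w,\eta^w)$.
\end{definition}

The pair $(\xi^w,\eta^w)$ is a labeling. Indeed, (L1), (L2), and (L4) hold by construction. For (L3), increasing subsequences of $w$ that start at a positive entry correspond to such subsequences of $w^{-1}$. For the identity, both vectors are $(n,\dots,1)$ and the height is $h_0$.

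\begin{definition}\label{def:codes}
The \emph{Rajchgot code} of $w$ is $\rajcode_m(w)=\wt(\mathrm{id})-\wt(w)$. Its entries sum to $\raj_m(w)$. The vector $\invcode(w)$, whose entries sum to $\ell(w)$, has
\begin{itemize}
\item $z$-entry $\binom{k+1}2$ in types B and C, and $\binom k2$ in type D;
\item $y_j$-entry $\#\{i\in[n]:w(i)<-j\}$ if $w^{-1}(j)>0$, and $0$ otherwise;
\item $x_i$-entry $\#\{l>i:w(l)<w(i)\}$.
\end{itemize}
\end{definition}

\begin{example}
Let $w=\bar1\,\bar3\,\bar2$ in type C. Then $\xi^w=(1,2,1)$, $\eta^w=(2,2,1)$, and $h=4$. Note that the second rule of Definition \ref{def:minimal} is what forces $\eta^w_1=2$. The degree of $\G_w$ is $4m+6$, and the leading monomials are
\[z^6x_1^2,\quad z^6y_1x_1^2,\quad z^7y_1x_1^2,\quad\dots,\quad z^{4m+3}y_1x_1^2.\]
\end{example}

\begin{lemma}\label{lem:minimal}
Every labeling $(\xi,\eta)$ of $w$ satisfies $\wt(\xi,\eta)\succeq\wt(w)$.
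\end{lemma}

\begin{proof}
We transform $(\xi,\eta)$ into $(\xi^w,\eta^w)$ through labelings without increasing any tail of the weight. By (L1), $\xi\ge\xi^w$. First lower $\xi_i$ and $\eta_{w(i)}$ to $\xi^w_i$ for all $i$ with $w(i)>0$. This gives a labeling.

Suppose $\xi\ne\xi^w$, and let $p$ be the last position where they differ, so $w(p)<0$. Lowering $\xi_p$ by one preserves (L1)--(L3). If it also preserves (L4), do so. Otherwise there is $j>p$ with $w(j)<w(p)$ and $\nu_j=\nu_p$; take the largest such $j$. In this case we lower $\xi_p$ and raise $\eta_{|w(p)|}$, each by one. This leaves $\nu$ unchanged, so only (L2) needs checking.

Write $\theta_i=\eta_{|w(i)|}$, with all labels taken before the move. If (L2) fails after the move, there is $r>p$ with $w(p)<w(r)<0$ and $\theta_r=\theta_p+1$. Since $\xi_r=\xi^w_r<\xi^w_p<\xi_p$, we have $\nu_r<\nu_p=\nu_j$. So (L4) forces $j<r$. Then (L2) gives $\theta_j<\theta_r$, and hence $\xi_j\ge\xi_p>\xi^w_p$.

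Let $j'$ be the second position of a longest increasing subsequence starting at $j$. Then $\xi^w_{j'}=\xi_j-1\ge\xi^w_p$, so $w(j')<w(p)$. By (L2) we have $\nu_{j'}\ge\nu_j$, and by (L4) we have $\nu_{j'}\le\nu_p$. This contradicts the choice of $j$.

Each move lowers an $x$-entry of the weight by one, raises at most one $y$-entry by one, and does not raise the $z$-entry. Eventually $\xi=\xi^w$. Then $\eta\ge\eta^w$ by downward induction in Definition \ref{def:minimal}.
\end{proof}

\begin{lemma}\label{lem:divides}
We have $\invcode(w)\le\rajcode_m(w)$.
\end{lemma}

\begin{proof}
Write $\xi,\eta$ for $\xi^w,\eta^w$. The inequality is clear for the $x_i$-entries, and for the $y_j$-entries with $w^{-1}(j)>0$. For the other $y$-entries we need $\eta_j\le n+1-j$, which we prove by downward induction. The first rule of Definition \ref{def:minimal} respects this bound. For the second, let $w(i)=-j$ and $w(i')=-l$, with $i<i'$ and $j<l$. An increasing subsequence starting at $i'$ has at most $l-j$ terms below $-j$, and at most $\xi_i-1$ other terms. Hence $\eta_l+\xi_{i'}-\xi_i\le n-j$.

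It follows that $\nu_i\le2n+2-i-|w(i)|$ and $h\le h_0$. So the $z$-entry of $\rajcode_m(w)$ is at least
\[\sum_{w(i)<0}(h_0-\nu_i)\ge k(h_0-2n-2)+k(k+1).\]
This equals $k^2$, $k(k+1)$, or $k(k-1)$ in type B, C, or D, which suffices.
\end{proof}

\section{A matrix model}\label{sec:model}

Let $E=\C^m$. Let $\M$ be the affine space of square matrices of size $m+n$ of the form
\[M=\begin{pmatrix}A&(c'_j)\\(c_i^{\mathsf T})&(d_{ij})\end{pmatrix},\qquad c_i,c'_j\in E,\quad i,j\in[n].\]
The block $A$ is symmetric in type C and skew-symmetric in type D. In type B, a vector $a\in E$ with $A+A^{\mathsf T}=aa^{\mathsf T}$ is part of the data, and we use $a$ and the skew part of $A$ as coordinates. We call the last $n$ rows $x_1,\dots,x_n$ and the last $n$ columns $y_1,\dots,y_n$. The ring $S=\C[\M]$ is graded by $\Z^{2n+1}$: the entries of $a,A,c_i,c'_j,d_{ij}$ have degrees $z,\ 2z,\ z+x_i,\ z+y_j,\ x_i+y_j$.

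The matrices $A$ and $A^{\mathsf T}$ have the same image $E_A$, and it contains $a$. Indeed, in type B, $A\zeta=0$ implies $(a^{\mathsf T}\zeta)^2=0$, and so $A^{\mathsf T}\zeta=0$.

The group $\GL(E)$ acts on the first $m$ rows and columns simultaneously, and on $a$. Let $U$ be the unipotent group that adds multiples of earlier rows to the rows $x_i$, and of earlier columns to the columns $y_j$. Let $H$ be generated by $\GL(E)$, $U$, and the scalings of the rows $x_i$ and columns $y_j$.

For $0\le i,j\le n$, let $\rho_{ij}$ be the rank of the northwest $(m+i)\times(m+j)$ submatrix of $M$, and let
\[\rho'_{ij}=\dim\big(E_A+\langle c_1,\dots,c_i,c'_1,\dots,c'_j\rangle\big).\]
These \emph{ranks} of $M$ are $H$-invariant.

\begin{definition}
Let $u\in W_{n+1}$ have $k'\le m$ negative entries. Choose a basis of $E$ consisting of a basis of a subspace $E_0$ and vectors $\kappa_i$, one for each $i$ with $u(i)<0$. Let $M_u$ have
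\begin{itemize}
\item $A=A_0\oplus0$, with $A_0$ invertible on $E_0$;
\item $c_i=c'_{|u(i)|}=\kappa_i$ if $u(i)<0$, and $d_{i,u(i)}=1$ if $u(i)>0$.
\end{itemize}
All other entries are zero, and the row $x_{n+1}$ and column $y_{n+1}$ are omitted. Let $O_u$ be the set of matrices with the same ranks as $M_u$, and put $X_u=\overline{O_u}$.
\end{definition}

Unless stated otherwise we use the \emph{standard} $A_0$. It is the identity in type C, and a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in type D. In type B it is upper triangular, with $\frac12$ on the diagonal and $1$ above it, and $a=(1,\dots,1)\in E_0$. For any choice of $A_0$, the ranks of $M_u$ are as follows, where $p$ ranges over $[n+1]$:
\begin{align*}
\rho_{ij}&=m-k'+\#\{p\le i:u(p)<0\}+\#\{p:-j\le u(p)<0\}+\#\{p\le i:0<u(p)\le j\},\\
\rho'_{ij}&=m-k'+\#\{p:u(p)<0,\text{ and }p\le i\text{ or }|u(p)|\le j\}.
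\end{align*}

\begin{lemma}\label{lem:orbit}
For the standard $A_0$, the orbit $HM_u$ is dense in $X_u$.
\end{lemma}

\begin{proof}
Take $M\in O_u$. Using $U$, move all $c_i$ and $c'_j$ into a complement of $E_A$. The two flags that they span have a common adapted basis. So we may arrange that each $c_i$ and $c'_j$ is zero or a basis vector, with no repetition within either list. If $c_i\ne0$, one of the first $m$ columns is the unit vector in row $x_i$, and we use it to clear all $d_{ij}$ in that row. Do likewise for $c'_j\neq0$. Gaussian elimination reduces the rest of $(d_{ij})$ to a partial permutation matrix. The ranks determine this normal form apart from $A_0$.

In types C and D, the invertible $A_0$ form one orbit. In type B, $\det A_0$ is a nonzero constant times the square of the Pfaffian of the skew part, bordered by $a$ when the size is odd. So the invertible $A_0$ with $a\neq0$ form one orbit, and it is dense when $E_0\ne0$.
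\end{proof}

\begin{proposition}\label{prop:KL}
Let $N=2n+m$ and
\[v=(n+m+1,\dots,2n+m,\ \overline{n+m},\dots,\overline{n+1},\ 1,\dots,n)\in W_N.\]
There is an isomorphism $\M\cong X_v^\circ$ taking each $X_u$ to $X^u\cap X_v^\circ$. For $w\in W_n$, the multigraded K-polynomial $\mathcal K_w$ of $X_w$ satisfies $\mathcal K_w(1-\bm t)=\G_w(\bm t)$.
\end{proposition}

\begin{proof}
Index the standard basis by $-N,\dots,N$, omitting $0$ outside type B. Take the antidiagonal form with $\langle e_{-i},e_i\rangle=1$ for $i>0$ and $\langle e_0,e_0\rangle=-1$. Write a flag of $X_v^\circ$ in column echelon form. Its negative rows and its columns of index at most $n$ form the matrix
\[\begin{pmatrix}(d_{ij})&(c_i^{\mathsf T})&I&0&0\\(c'_j)&A&0&a&\pm(c_i)\\I&0&0&0&0\end{pmatrix}.\]
The row blocks have sizes $n,m,n$, and the column blocks have sizes $n,m,n,1,n$. The fourth column block occurs only in type B. Within the blocks, $c_i^{\mathsf T}$ lies in row $-(n+m+i)$, and $c'_j$ lies in the column with pivot $e_{-j}$. The $l$th row of $A$ lies in row $-(n+l)$, and its $l$th column has pivot $e_{n+l}$. Isotropy imposes exactly the stated condition on $A$ and determines the remaining entries. This identifies $X_v^\circ$ with $\M$.

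For $0\le i,j\le n$, the submatrix with rows $<-j$ and columns $<-i$ has rank $2n-i-j+\rho_{ij}$. The submatrix with rows $<-j$ and columns $\le i$ has rank $2n-j+\rho'_{ij}$. By isotropy these determine the ranks of all northwest submatrices with corner in $[-n-1,n]^2$. Therefore they determine the relative position of the flag up to a double coset of $W'=\langle s_{n+1},\dots,s_{N-1}\rangle$, and conversely. The formulas for the ranks of $M_u$ show that its double coset is $W'uW'$. Since $u$ is the minimal element of this double coset, $X_u=X^u\cap X_v^\circ$.

The K-polynomial of this intersection is the restriction of $[\OO_{X^u}]$ to $v$. For our $v$, the substitution in (S3) is $y_j=b_j$, $z_l=b_{-(n+l)}$, $x_i=b_{-(n+m+i)}$. These are independent variables, and they give the grading of $S$ above.
\end{proof}

The rank formula $\rho_{00}=m-k'$ also shows that $X^u\cap X_v^\circ$ is empty if $u\in W_{n+1}$ has more than $m$ negative entries.

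Call $X_u$ a \emph{boundary divisor} of $X_w$ if $u\in W_{n+1}$ covers $w$ in Bruhat order. Let $J_w\subset\C[X_w]$ be the ideal of the union of the boundary divisors. It is $H$-stable. Put $\mathcal E_w=\operatorname{Ext}_S^{\ell(w)}(\C[X_w],S)$.

\begin{lemma}\label{lem:canonical}
Every divisor of $X_w$ contained in $X_w\setminus O_w$ is a boundary divisor. There is $\delta\in\Z^{2n+1}$, independent of $w\in W_n$, such that $\mathcal E_w\cong J_w(\delta)$.
\end{lemma}

\begin{proof}
A cover of $w$ arises by inserting one letter into a reduced word for $w$. So it either lies in $W_{n+1}$ or equals $ws_j$ with $j>n$. The cells of $w$ and $ws_j$ meet $\M$ inside $O_w$, which proves the first claim.

Let $f_j\in S$ be a homogeneous equation of $X^{s_j}\cap X_v^\circ$. By Chevalley's formula, for $j>n$ the divisor of $f_j$ on $X_w$ is $X^{ws_j}\cap X_v^\circ$, with multiplicity one. Hence the ideal of $\partial X^w$ in $\C[X_w]$ is $(\prod_{j>n}f_j)J_w$. Now apply (S1) and (S2), noting that $\mathcal L$ restricts to a character on $\M$.
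\end{proof}

\section{Curves to the boundary}\label{sec:curves}

A \emph{covariant of type $(\xi,\eta)$} is a regular map $\phi$ from $O_w$ to a representation of $\GL(E)$ that is $U$-invariant, $\GL(E)$-equivariant, and homogeneous of degree $\xi_i$ in row $x_i$ and degree $\eta_j$ in column $y_j$. As before we set $\xi_{n+1}=\eta_{n+1}=0$.

\begin{lemma}\label{lem:curves}
In each case below, let $i,j\in[n+1]$ and suppose $u$ has at most $m$ negative entries. There is a curve $M(\eps)$ in $\M$, lying in $O_w$ for $\eps\ne0$, such that $M(0)$ lies in the dense orbit of $X_u$. For every covariant $\phi$ of type $(\xi,\eta)$, the value $\phi(M(\eps))$ is a nonzero constant times the vector shown.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $i<j$, $w(i)<w(j)$, $w(j)>0$, and $u$ swaps these entries: $\eps^{\xi_i-\xi_j}\phi(M_w)$.
\item If $i<j$, $w(i)<w(j)<0$, and $u$ swaps these entries: $\eps^{\xi_i-\xi_j}g_\eps\phi(M_w)$. Here $g_\eps$ sends $\kappa_i$ to $\kappa_i+\eps^{-1}\kappa_j$ and fixes the other basis vectors.
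\item If $i\neq j$, $w(i),w(j)>0$, and $u$ swaps and negates these entries: $\eps^{-\xi_i-\xi_j}\tau_\eps\phi(M_w)$.
\item In types B and C, if $w(i)>0$ and $u$ negates this entry: $\eps^{-2\xi_i}\tau_\eps\phi(M_w)$.
\end{enumerate}
Here $\tau_\eps$ scales one basis vector $f$ of $E_0$ by $\eps$. In \textup{(d)}, and in \textup{(c)} for type D, $A_0$ is standard and $f$ is arbitrary. In \textup{(c)} for types B and C, a different $A_0$ is used. Cases \textup{(a)} and \textup{(b)} also hold with $(w,u,\xi)$ replaced by $(w^{-1},u^{-1},\eta)$.
\end{lemma}

\begin{proof}
We describe the curves with row $x_{n+1}$ and column $y_{n+1}$ present, and then delete these.

For (a) and (b), let $r_i,r_j$ be the rows $x_i,x_j$ of $M_w$, and replace them by $\eps r_i+r_j$ and $r_i$. Then $M(0)=M_u$. If $j=n+1$, this just scales row $x_i$. Otherwise, a row operation and scalings of the two rows by $\eps$ and $-\eps^{-1}$ relate $M(\eps)$ to the matrix $M'$ with rows $r_i+\eps^{-1}r_j$ and $r_j$.

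In case (a), some column of $M_w$ preceding $y_{w(j)}$ is the unit vector in row $x_i$. It is column $y_{w(i)}$ if $w(i)>0$, and column $\kappa_i$ otherwise. So $M'\in UM_w$. In case (b), $M'$ is obtained from $g_\eps M_w$ by subtracting $\eps^{-1}$ times column $y_{|w(j)|}$ from the later column $y_{|w(i)|}$. This proves (a) and (b). Transposing gives the versions for $w^{-1}$.

For (c), take $A_0=P\oplus A_1$ with $A_1$ standard. Here $P=\left(\begin{smallmatrix}0&1\\\pm1&0\end{smallmatrix}\right)$, on basis vectors $f,f'$, is symmetric in type C and skew otherwise. Replace $P$ by $\eps P$, and set
\[c_i=c'_{w(j)}=f,\qquad c_j=c'_{w(i)}=f',\qquad d_{i,w(i)}=d_{j,w(j)}=0.\]
Then $M(0)=M_u$. For $\eps\ne0$, clearing these four vectors with $U$ gives $\tau_\eps M_w$ with the rows $x_i$ and $x_j$ scaled by $\pm\eps^{-1}$.

For (d), apply $\tau_\eps$ to $A$ and $a$, and set $c_i=c'_{w(i)}=f$ and $d_{i,w(i)}=0$. Deleting a row and the same column of a standard $A_0$ leaves it standard, so $M(0)=M_u$. For $\eps\ne0$, clearing the two vectors gives $\tau_\eps M_w$ with row $x_i$ scaled by $-\eps^{-2}(A_0^{-1})_{ff}$, which is nonzero.
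\end{proof}

Every $u>w$ in $W_{n+1}$ that differs from $w$ by a reflection occurs in Lemma \ref{lem:curves}. The only such $u$ not visibly listed are those that swap and negate entries with $w(i)<0<w(i)+w(j)$. They are case (a) for $w^{-1}$.

\section{An element of the canonical module}\label{sec:construct}

\begin{proposition}\label{prop:exists}
For every labeling $(\xi,\eta)$ of $w$, the ideal $J_w$ contains a nonzero element of degree $\wt(\xi,\eta)$.
\end{proposition}

\begin{proof}
We construct a covariant from four kinds of data attached to $M\in O_w$.

First, let $C_i$ and $C'_j$ be the spans of $c_1,\dots,c_i$ and of $c'_1,\dots,c'_j$ in $E/E_A$. For $w(i)=-j<0$, choose $\kappa_i\in C_i\cap C'_j$ congruent to $c_i$ modulo $C_{i-1}$. It is unique up to adding multiples of those $\kappa_l$ with $l<i$ and $0>w(l)>w(i)$.

Second, for such $i$ and $j$, define the nonzero scalar $r_i$ by $c'_j\equiv r_i\kappa_i$ modulo $C'_{j-1}$.

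Third, use $U$ to make $c_i=0$ and $c'_{w(i)}=0$ for all $i$ with $w(i)>0$. The entries of $(d_{ij})$ in these rows and columns form a square matrix, which is well defined up to unitriangular row and column operations. Its pivots lie in the positions $(i,w(i))$. Call them $d_i$.

Fourth, define a nonzero element $\pf(A)\in\Lambda^{m-k}E_A$. In types B and D it is the top exterior power of the skew part of $A$, wedged with $a$ if $m-k$ is odd. In type C it is either of the two elements whose tensor square is $\Lambda^{m-k}A$.

With $h$ the height of the labeling, put
\[\phi(M)=\prod_{w(i)>0}d_i^{\,\xi_i}\prod_{w(i)<0}r_i^{\,\eta_{|w(i)|}}\cdot\bigotimes_{s=1}^h\Big(\pf(A)\wedge\bigwedge_{i:\ \nu_i\ge s}\kappa_i\Big).\]
By (L4), the wedge products do not depend on the choice of the $\kappa_i$. In type C the sign of $\pf(A)$ is irrelevant, because $h$ is even. All ranks are constant on $O_w$, so the subspaces above form vector bundles there and $\phi$ is regular. It is nonzero, $U$-invariant, and $\GL(E)$-equivariant.

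Since $\nu_i\le h$, the vector $\kappa_i$ occurs in exactly $\nu_i$ factors. Scaling row $x_i$ scales $\kappa_i$ and $r_i^{-1}$, and scaling column $y_{|w(i)|}$ scales $r_i$. Together with (L3), this shows that $\phi$ has type $(\xi,\eta)$ and that its coordinates have degree $\wt(\xi,\eta)$.

We claim that $\phi$ tends to zero along every curve of Lemma \ref{lem:curves}. In case (a) and its transpose this follows from (L1) and (L2). In case (b), $g_\eps\phi(M_w)$ has degree $\max(0,\nu_i-\nu_j)$ in $\eps^{-1}$. So the order of vanishing is
\[\min\big(\xi_i-\xi_j,\ \eta_{|w(j)|}-\eta_{|w(i)|}\big)>0.\]
The transpose of (b) gives the same elements $u$ and is not needed. In cases (c) and (d) we have $\tau_\eps\phi(M_w)=\eps^h\phi(M_w)$, and the claim follows from the definition of the height.

Now let $X_u$ be a boundary divisor, and suppose some coordinate of $\phi$ has order at most zero along it. Then $\phi$ is bounded away from zero near a general point of $X_u$. By equivariance, the same holds near every point of the dense orbit of $X_u$. This contradicts the claim. So $\phi$ has positive order along every boundary divisor. By Lemma \ref{lem:canonical} and the normality of $X_w$, its coordinates lie in $J_w$.
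\end{proof}

\section{The degree of $\G_w$ equals $\raj_m(w)$}\label{sec:degree}

\begin{proposition}\label{prop:lower}
The degree $\gamma$ of any nonzero homogeneous element of $J_w$ satisfies $\gamma\succeq\wt(w)$.
\end{proposition}

\begin{proof}
The Lie algebra of $U$ is spanned by homogeneous operators. Each moves one unit of degree from a variable to a smaller variable, so it does not increase any tail. Applying these operators repeatedly, we may assume that the element is $U$-invariant. Let $V$ be the span of its $\GL(E)$-translates, and let $\phi\colon X_w\to V^*$ be the evaluation map. Then $\phi$ is a covariant of some type $(\xi,\eta)$, and it vanishes on $X_u$ for all $u>w$ in $W_{n+1}$. By Lemma \ref{lem:orbit}, $\phi(M_w)\ne0$.

We first show that $(\xi,\eta)$ is a labeling. The map $\phi$ tends to zero along the curves of Lemma \ref{lem:curves}. Cases (a) and (b) give (L1), because $g_\eps\phi(M_w)$ is a polynomial in $\eps^{-1}$ with nonzero constant term. Their transposes give (L2).

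For $w(i)>0$, scaling row $x_i$ and column $y_{w(i)}$ inversely fixes $M_w$, which gives (L3). For $w(i)<0$, scaling $\kappa_i$ has the same effect on $M_w$ as scaling both row $x_i$ and column $y_{|w(i)|}$. So $\phi(M_w)$ has weight $\nu_i$ at $\kappa_i$.

If $i<j$ and $0>w(i)>w(j)$, the maps $\kappa_j\mapsto\kappa_j+s\kappa_i$ send $M_w$ into $UM_w$. They therefore fix $\phi(M_w)$. A weight vector fixed by a root subgroup has dominant weight for that root, so $\nu_i\ge\nu_j$. This is (L4).

Now choose a nonzero component of $\phi(M_w)$ for the diagonal torus of $\GL(E)$, and let $\lambda$ be its weight. Let $f$ be a basis vector of $E_0$. We show that $\lambda_f$ is at least the height $h$ of $(\xi,\eta)$.

The maps $\kappa_i\mapsto\kappa_i+sf$ also send $M_w$ into $UM_w$. To see this, clear $f$ from $c_i$ and $c'_{|w(i)|}$ using $A_0$, and then clear $d_{i,|w(i)|}$ using column $\kappa_i$. Hence $\lambda_f\ge\nu_i$. In type D, case (c) of Lemma \ref{lem:curves} gives $\lambda_f>\xi_i+\xi_j$ for distinct $i,j$ with $w(i),w(j)>0$. In types B and C, case (d) gives $\lambda_f>2\xi_i$ whenever $w(i)>0$, and hence $\lambda_f>\xi_i+\xi_j$ for all such $i,j$. In type C, the map $f\mapsto-f$ fixes $M_w$, so $\lambda_f$ is even. Thus $\lambda_f\ge h$.

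The $z$-entry of $\gamma$ is $|\lambda|\ge(m-k)h+\sum\nu_i$. So $\gamma\ge\wt(\xi,\eta)$, and Lemma \ref{lem:minimal} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:tails}
The module $\mathcal E_w$ has a nonzero element of degree $-\rajcode_m(w)$. For each $p$, the degree of $\G_w(\bm t)$ in the variables $t_p,\dots,t_{2n}$ is the corresponding tail of $\rajcode_m(w)$.
\end{corollary}

\begin{proof}
Since $\mathcal E_{\mathrm{id}}=S$, the ideal $J_{\mathrm{id}}$ is principal with a generator of degree $\delta$. Propositions \ref{prop:exists} and \ref{prop:lower} force $\delta=\wt(\mathrm{id})$. They then show that $-\rajcode_m(w)$ is a degree of $\mathcal E_w$, and that it minimizes every tail among such degrees.

As $X_w$ is Cohen--Macaulay, the K-polynomial of $\mathcal E_w$ is $\pm\mathcal K_w(\bm t^{-1})$. It differs from the Hilbert series of $\mathcal E_w$ by a factor in $\Z[\bm t]$ with constant term one. So the two have the same lowest degree in any set of variables. Finally, the substitution $\bm t\mapsto1-\bm t$ preserves the degree in any set of variables.
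\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Take $p=0$ in Corollary \ref{cor:tails}. In types C and D every coordinate of $\M$ has total degree two. So in the standard grading, the K-polynomial of $X_w$ has degree $\frac12\raj_m(w)$. The regularity of a Cohen--Macaulay variety is the degree of its K-polynomial minus its codimension.
\end{proof}

\begin{example}
For $w=\bar k\cdots\bar2\,\bar1$, the variety $X_w$ is defined by $\operatorname{rank}A\le m-k$. Here $\xi^w=\eta^w=(k,\dots,1)$, and $h$ is $2\lfloor k/2\rfloor+2$ in type C and $k+1$ in type D. Theorem \ref{thm:degree} returns the known regularities $(m-k)\lceil k/2\rceil$ for symmetric matrices and $(m-k)(k-1)/2$ for skew-symmetric matrices.
\end{example}

\section{Leading monomials of the homogeneous components}\label{sec:lead}

Write $\gamma^-=\invcode(w)$ and $\gamma^+=\rajcode_m(w)$. Let $X^{(p)}$ be the closure of the projection of $X_w$ to the coordinates whose degrees involve only $t_0,\dots,t_p$.

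\begin{lemma}\label{lem:proj}
The codimension of $X^{(p)}$ is $\gamma^-_0+\cdots+\gamma^-_p$.
\end{lemma}

\begin{proof}
Build a point of $O_w$ by choosing $A$, then the vectors $c'_j$, and then the rows $x_i$. The condition $\operatorname{rank}A=m-k$ has codimension $\gamma_0^-$. The later choices must satisfy
\begin{align*}
\rho'_{0,j}&=\rho'_{0,j-1}&&\text{if }w^{-1}(j)>0,\\
\rho'_{i,|w(i)|}&=\rho'_{i-1,|w(i)|}&&\text{if }w(i)<0,\\
\rho_{i,w(i)-1}&=\rho_{i-1,w(i)-1}&&\text{if }w(i)>0.
\end{align*}
Each condition confines the new coordinates to a linear subspace. By the formulas for the ranks of $M_w$, its codimension is the corresponding entry of $\gamma^-$. These entries sum to $\ell(w)=\operatorname{codim}X_w$, so no step can have larger codimension.
\end{proof}

\begin{proposition}\label{prop:box}
If $\bm t^\gamma$ occurs in $\G_w(\bm t)$, then $\gamma_0+\cdots+\gamma_p\ge\gamma_0^-+\cdots+\gamma^-_p$ for all $p$. Every $\bm t^\gamma$ with $\gamma^-\le\gamma\le\gamma^+$ occurs in $\G_w(\bm t)$.
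\end{proposition}

\begin{proof}
Let $\PP=\prod_p\PP^{\gamma_p}$. For each coordinate of $\M$, of degree $\beta$ say, choose a general section of $\OO_\PP(\beta)$. Call the resulting tuple $\sigma$, and put $Y=\sigma^{-1}(X_w)\subset\PP$. These line bundles are globally generated. By (S1) and Bertini's theorem, $Y$ is either empty or of pure codimension $\ell(w)$ with rational singularities.

A graded free resolution of $\C[X_w]$ therefore pulls back to a resolution of $\OO_Y$. Hence $[\OO_Y]=\G_w(\bm t)$ in $K(\PP)$, where $t_p$ is the hyperplane class of the $p$th factor. Dualizing the resolution gives
\[\omega_Y(\bm 1)\cong\sigma^*\mathcal E_w\otimes\OO(-\gamma),\qquad\bm 1=(1,\dots,1).\]
On $\PP^r$ we have $\chi(t^j(1-t))=1$ for $j=r$, and $0$ otherwise. So the coefficient of $\bm t^\gamma$ in $\G_w$ is $\chi(Y,\OO(-\bm 1))$. By Kawamata--Viehweg vanishing and Serre duality, this equals
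\begin{equation}\label{eq:coeff}
\pm\dim H^0\big(Y,\omega_Y(\bm 1)\big).
\end{equation}

If this number is nonzero, then $Y$ is nonempty. So $\sigma^{-1}(X^{(p)})\subset\PP^{\gamma_0}\times\cdots\times\PP^{\gamma_p}$ is nonempty and has the expected codimension. The first assertion now follows from Lemma \ref{lem:proj}.

Now suppose $\gamma^-\le\gamma\le\gamma^+$. We find a point of $Y$ one factor at a time. Suppose $\sigma$ maps a chosen point of the first $p$ factors into $X^{(p-1)}$, where $X^{(-1)}$ is a point. The fiber of $X^{(p)}$ over its image is a cone containing the origin, as one sees by scaling $t_p$. By Lemma \ref{lem:proj} and semicontinuity, this cone has codimension at most $\gamma^-_p$. Its preimage in $\C^{\gamma_p+1}$ is thus a cone of positive dimension, which gives a point of the next factor. So $Y\neq\emptyset$.

By Corollary \ref{cor:tails}, $\mathcal E_w$ has a nonzero element of degree $-\gamma^+$. It generates $\mathcal E_w$ on a dense open subset of $X_w$. Since $\sigma$ is general, it pulls back to a section of $\omega_Y(\bm 1+\gamma-\gamma^+)$ that is nonzero on a dense subset of $Y$. Multiplying by a general section of $\OO(\gamma^+-\gamma)$ shows that \eqref{eq:coeff} is nonzero.
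\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leading}]
By Lemma \ref{lem:divides}, the recursion in the theorem defines monomials $\bm t^{\gamma(d)}$ for $\ell(w)\le d\le\raj_m(w)$. For some index $p$, the vector $\gamma(d)$ agrees with $\gamma^-$ before $p$ and with $\gamma^+$ after $p$. It satisfies $\gamma^-\le\gamma(d)\le\gamma^+$, so $\bm t^{\gamma(d)}$ occurs in $\G_w$ by Proposition \ref{prop:box}.

Let $\bm t^\gamma$ be any monomial of degree $d$ in $\G_w$. The tails of $\gamma$ starting after $p$ are at most those of $\gamma(d)$, by Corollary \ref{cor:tails}. The other tails are at most those of $\gamma(d)$ by the first part of Proposition \ref{prop:box}, since both vectors have sum $d$. Thus $\gamma\preceq\gamma(d)$. This means that $\bm t^{\gamma(d)}$ arises from $\bm t^\gamma$ by replacing variables with larger ones. It is therefore the leading monomial in every term order with $t_0<\cdots<t_{2n}$.
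\end{proof}

\section{On other term orders}\label{sec:other}

Theorem \ref{thm:leading} determines the exponents of $\bm x$ and $\bm y$ and the total exponent of $z_1,\dots,z_m$. It does not say how that total is divided among the $z_l$. The proof of Proposition \ref{prop:lower} needs $U$ to move degree toward smaller variables. So it does not apply to orders in which $\bm y$ is smaller than $z$, and for $m>0$ we do not obtain the degree of the specialization $\bm y=0$. For the same reason, we do not address the conjectures of \cite{DMS} on term orders with $x_1>\cdots>x_n$.

\end{document}
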